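# A short proof of Vasconcelos' negativity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasconcelos proved that if a local domain essentially of finite type over a field is not Cohen–Macaulay, then $e_1(J)<0$ for every parameter ideal $J$. We prove this by exhibiting $-e_1(J)$ as the multiplicity of a nonzero module. The proof uses no induction, superficial elements or homological algebra, and it applies to every unmixed local ring containing a field. A separate short argument covers rings that contain no field.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d\ge1$. Let $J=(x_1,\dots,x_d)$ be a parameter ideal, that is, an ideal generated by a system of parameters. Write $\lambda$ for length. The Hilbert coefficients of $J$ are defined by
$$
\lambda(R/J^{n+1})=\sum_{i=0}^d(-1)^ie_i(J)\binom{n+d-i}{d-i}\qquad(n\gg0).
$$
The coefficients $e_i(I,M)$ of an $\mathfrak m$-primary ideal $I$ on a finitely generated module $M$ are defined in the same way, with $\dim M$ in place of $d$. The ring $R$ is *unmixed* if $\dim\widehat R/\mathfrak q=d$ for every $\mathfrak q\in\operatorname{Ass}\widehat R$.

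It is classical that $e_1(J)=0$ when $R$ is Cohen–Macaulay. The main theorem of [V] is case (a) of the following converse.

**Theorem 1.** *Let $R$ be either*

*(a) a local domain essentially of finite type over a field, or, more generally,*

*(b) an unmixed Noetherian local ring containing a field.*

*If $R$ is not Cohen–Macaulay, then $e_1(J)<0$ for every parameter ideal $J$.*

### Previous results

Vasconcelos proved (a) using countably generated balanced big Cohen–Macaulay modules [V, Theorem 3.2]. He also treated rings that embed in a finitely generated maximal Cohen–Macaulay module [V, Theorem 3.1].

Ghezzi, Hong and Vasconcelos [GHV, Theorem 3.3] removed the big modules and covered all local domains that are quotients of Cohen–Macaulay local rings. Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos then proved the result for all unmixed local rings [G1] and modules [G2, Theorem 3.1]. Cuong, Goto and Truong [CGT] and Saloni [S] recovered it from more general theorems. The weak inequality $e_1(J)\le0$ holds in every Noetherian local ring, by Mandal, Singh and Verma [MSV]. For a survey, see [GMV].

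The simplest earlier proofs known to me are those in [GHV] and [G2]. Both proceed as follows.

1. Enlarge the residue field, embed $R$ in a free module over an auxiliary Cohen–Macaulay ring, and lift the parameters to that ring.
2. Choose a superficial element adapted to the cokernel of the embedding.
3. Follow $e_1$ through reduction modulo this element and removal of a submodule of finite length.
4. Induct on $d$, with a separate computation for $d=2$.
5. Show that failure of the Cohen–Macaulay property survives the inductive step. This uses the finite generation of $H^1_{\mathfrak m}(R)$ and a local cohomology argument of Huneke and Ulrich [HU, Proposition 2.1].

### What is new

The statement of Theorem 1 is known. The contribution is the proof in Section 2, which replaces the five steps above by one choice of basis.

We view $\widehat R$ as a module over $A=k[[x_1,\dots,x_d]]$, whose maximal ideal we call $\mathfrak n$. The order valuation of $A$ selects a free submodule $A^r\subseteq\widehat R$ whose quotient $C$ satisfies
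$$
\lambda(R/J^{n+1})=r\binom{n+d}{d}+\lambda(C/\mathfrak n^{n+1}C)\qquad\text{for all }n\ge0.\tag{1}
$$
The annihilator of $C$ is principal, generated by a least common denominator. So either $C=0$ and $R$ is Cohen–Macaulay, or $\dim C=d-1$ and $-e_1(J)$ is the multiplicity of $C$.

Studying $e_1$ over a Noether normalization is, in the graded setting, the viewpoint of Dalili and Vasconcelos [DV]. Extending a module to a valuation ring to make it free is a standard device. I have not seen identity (1), or this proof, in the literature.

Section 3 is a supplement and is not needed for Theorem 1. It proves [V, Theorem 3.1] and the theorem of [G1] in every characteristic, without superficial elements or induction on dimension.

## 2. Proof of Theorem 1

We use Nakayama's lemma, the elementary properties of completion, and four textbook facts (see [BH], [M]).

* **Cohen's theorem.** A complete Noetherian local ring containing a field has a coefficient field $k$. For any system of parameters $x_1,\dots,x_d$, the subring $k[[x_1,\dots,x_d]]$ is a power series ring, and the given ring is a finite module over it.
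* A power series ring $k[[x_1,\dots,x_d]]$ is a unique factorization domain.
* For a nonzero finitely generated module $C$ over a Noetherian local ring $(A,\mathfrak n)$, the function $\lambda(C/\mathfrak n^{n+1}C)$ is eventually a polynomial of degree $\dim C$.
* A Cohen–Macaulay local ring is unmixed.

We first recall why (a) is a case of (b). Write $R=T/\mathfrak p$ with $T$ regular local, and let $S$ be the quotient of $T$ by a maximal regular sequence in $\mathfrak p$. Then $S$ is Cohen–Macaulay and $\mathfrak pS$ is a minimal prime, so $R$ embeds in $S$ as an $S$-module. Hence $\widehat R$ embeds in $\widehat S$, and all its associated primes have the same dimension.

Now assume (b), and suppose that $R$ is not Cohen–Macaulay.

**Step 1. Pass to a power series ring.** Put
$$
M=\widehat R,\qquad A=k[[x_1,\dots,x_d]]\subseteq M,\qquad \mathfrak n=(x_1,\dots,x_d)A,
$$
where $k$ is a coefficient field. Then $M$ is a finite $A$-module. Since $\mathfrak nM=J\widehat R$ and the residue fields agree,
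$$
\lambda_R(R/J^{n+1})=\lambda_A(M/\mathfrak n^{n+1}M).
$$
For $\mathfrak q\in\operatorname{Ass}\widehat R$ we have $\dim A/(\mathfrak q\cap A)=\dim\widehat R/\mathfrak q=d$, so $\mathfrak q\cap A=0$. Thus $M$ is torsion-free over $A$. It is not free, since otherwise $x_1,\dots,x_d$ would be a regular sequence and $R$ would be Cohen–Macaulay.

**Step 2. Choose a basis.** Let $K$ be the fraction field of $A$. The order of a power series, meaning the least degree of its terms, extends to a valuation of $K$ by $\operatorname{ord}(a/b)=\operatorname{ord}a-\operatorname{ord}b$. Let
$$
V=\{z\in K:\operatorname{ord}z\ge0\}.
$$
This is a discrete valuation ring containing $A$.

The $V$-span of $M$ in $K\otimes_AM$ is finitely generated and torsion-free, so it is free, say of rank $r$. By Nakayama's lemma, any generating set of this free module contains a basis. We may therefore choose a basis consisting of elements of $M$. In the coordinates given by this basis,
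$$
A^r\subseteq M\subseteq V^r.
$$
Put $C=M/A^r$. Since $M$ is not free, $C\neq0$.

**Step 3. Count.** Because $M\subseteq V^r$, every coordinate of an element of $\mathfrak n^{n+1}M$ has order at least $n+1$. Hence
$$
A^r\cap\mathfrak n^{n+1}M=\mathfrak n^{n+1}A^r.
$$
The sequence
$$
0\longrightarrow (A/\mathfrak n^{n+1})^r\longrightarrow M/\mathfrak n^{n+1}M\longrightarrow C/\mathfrak n^{n+1}C\longrightarrow0
$$
is therefore exact, and taking lengths gives (1).

Write the coordinates of a finite generating set of $M$ as fractions in lowest terms, and let $f\in A\setminus\{0\}$ be their least common denominator. For $a\in A$, we have $aM\subseteq A^r$ if and only if $f$ divides $a$. Thus $\operatorname{ann}C=fA$. As $C\ne0$, the element $f$ is not a unit, and
$$
\dim C=\dim A/fA=d-1.
$$
So the last term of (1) is eventually a polynomial of degree exactly $d-1$. Comparing coefficients gives $e_0(J)=r$ and
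$$
e_1(J)=-e_0(\mathfrak n,C)<0.\qquad\blacksquare
$$

**Remark.** Identity (1) determines the other coefficients too: $e_{i+1}(J)=-e_i(\mathfrak n,C)$ for $0\le i\le d-1$. Steps 2 and 3 do not use the ring structure of $M$, so they apply to any finitely generated torsion-free $A$-module that is not free.

**Example.** Let $d\geq 2$, and take
$$
A=\mathbb R[[x_1,\dots,x_d]],\qquad R=A+i(x_1,x_2)A\subseteq\mathbb C[[x_1,\dots,x_d]],\qquad J=\mathfrak nR.
$$
In Step 2 we may choose the basis $1,\ ix_1$. Then $C\cong(x_1,x_2)A/x_1A\cong A/x_1A$, so
$$
\lambda(R/J^{n+1})=2\binom{n+d}{d}+\binom{n+d-1}{d-1},\qquad e_1(J)=-1.
$$
For $d=2$ this recovers a value given in [V, Section 3].

## 3. Supplement: rings that need not contain a field

Without a coefficient field, the ring $A$ is not available. We work instead with the associated graded module. Goto showed that $\lambda(R/J^{n+1})\ge e_0(J)\binom{n+d}{d}$ for all $n\geq 0$ in any Noetherian local ring (see the proof of [MQ, Theorem 3.1], and [HH] for a generalization). The following result adds a second term, which is sharp by the example above.

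**Theorem 2.** *Let $(S,\mathfrak m,k)$ be a Noetherian local ring of dimension $d\geq 1$, and let $J=(x_1,\dots,x_d)$ be a parameter ideal. Let $M\neq 0$ be a submodule of a finitely generated maximal Cohen–Macaulay module $E$. If $M$ is not Cohen–Macaulay, then*
$$
\lambda(M/J^{n+1}M)\ \ge\ e_0(J,M)\binom{n+d}{d}+\binom{n+d-1}{d-1}\qquad\text{for all }n\ge0.\tag{2}
$$
*In particular, $e_1(J,M)<0$.*

We use the basic properties of local cohomology and the following criterion [M, Theorems 16.2 and 16.3]. For a finitely generated $S$-module $N\ne0$, the sequence $x_1,\dots,x_d$ is $N$-regular if and only if the natural surjection $(N/JN)[X_1,\dots,X_d]\to\operatorname{gr}_J(N)$ is bijective.

The last exact sequence in the proof is used as in the Huneke–Ulrich argument [HU]. Here it is applied only once, to a localization of the extended Rees module.

*Proof.* Since $\operatorname{Ass}M\subseteq\operatorname{Ass}E$, we have $\dim M=d$. With $J^n=S$ for $n\le0$, put
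$$
\mathcal M=\bigoplus_{n\in\mathbb Z}J^nM\,t^n\ \subseteq\ \mathcal E=\bigoplus_{n\in\mathbb Z}J^nE\,t^n.
$$
These are finitely generated modules over $B=S[X_1,\dots,X_d,u]$, where $X_i$ acts as $x_it$ and $u$ acts as $t^{-1}$. The element $u$ is a nonzerodivisor on both. Put
$$
G=\mathcal M/u\mathcal M=\operatorname{gr}_J(M),\qquad P=B/(\mathfrak m,u)B=k[X_1,\dots,X_d].
$$

Choose a composition series $0=N_0\subset\dots\subset N_s$ of $G_0=M/JM$. The submodules $BN_j$ filter $G$. Each factor $BN_j/BN_{j-1}$ is generated by one nonzero element of degree $0$ and is killed by $\mathfrak m$ and $u$. It is therefore isomorphic to $P/I_j$ for a proper homogeneous ideal $I_j$, and
$$
\lambda(M/J^{n+1}M)=\sum_{j=1}^s\dim_k(P/I_j)_{\le n}.\tag{3}
$$
Comparing leading coefficients shows that exactly $e_0(J,M)$ of the $I_j$ are zero. They are not all zero. Otherwise $(M/JM)[X_1,\dots,X_d]\to G$ would be bijective by a length count, and $M$ would be Cohen–Macaulay.

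Among the primes of $P$ that contain some nonzero $I_j$, choose $\mathfrak p$ of least height.

Suppose first that $\operatorname{ht}\mathfrak p=1$. Then some $d-1$ of the variables are algebraically independent modulo $\mathfrak p$, and hence modulo a nonzero $I_j\subseteq\mathfrak p$. That index $j$ contributes at least $\binom{n+d-1}{d-1}$ to (3), which proves (2).

It remains to rule out $\operatorname{ht}\mathfrak p\ge2$. Assume this holds, let $\mathfrak P\subset B$ be the preimage of $\mathfrak p$, and write $H^i(N)=H^i_{\mathfrak PB_{\mathfrak P}}(N_{\mathfrak P})$.

Since $P_{\mathfrak p}$ is regular of dimension at least two, $H^0(P)=H^1(P)=0$. For $I_j\neq0$, the module $(P/I_j)_{\mathfrak p}$ has finite length by the choice of $\mathfrak p$, and at least one of these modules is nonzero. So $H^1$ vanishes on every factor of our filtration, and hence on every $BN_j$. The length of $H^0$ is then additive along the filtration, which gives
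$$
H^1(G)=0,\qquad H^0(G)\ne0.\tag{4}
$$

On the other hand, $\mathcal E/u\mathcal E\cong(E/JE)[X_1,\dots,X_d]$ has a finite filtration with all factors isomorphic to $P$. It therefore has depth at least two at $\mathfrak P$. So does $\mathcal E$, because $u\in\mathfrak P$ is $\mathcal E$-regular. Consequently $H^0(\mathcal M)=0$, and $H^1(\mathcal M)\cong H^0(\mathcal E/\mathcal M)$ has finite length. Taking lengths in the exact sequence
$$
0\to H^0(G)\to H^1(\mathcal M)\xrightarrow{\ u\ }H^1(\mathcal M)\to H^1(G)=0
$$
gives $H^0(G)=0$, contradicting (4). $\blacksquare$

The case $M=S$ gives [V, Theorem 3.1]. The theorem of [G1] follows by the standard embedding used in [G2, Theorem 2.5], which we include for completeness.

**Corollary 3.** *If $R$ is an unmixed Noetherian local ring that is not Cohen–Macaulay, then (2) holds with $M=R$ for every parameter ideal $J$ of $R$. In particular, $e_1(J)<0$.*

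*Proof.* We may assume that $R$ is complete. By Cohen's structure theorem, it is a quotient of a complete regular local ring $T_0$. Extend the quotient map to $T=T_0[[Z_1,\dots,Z_d]]\to R$ by $Z_i\mapsto x_i$, and let $\mathfrak a$ be the kernel.

Since $T/(\mathfrak a,Z_1,\dots,Z_d)=R/J$ is Artinian, there are $y_1,\dots,y_c\in\mathfrak a$ whose images form a system of parameters of $T/(Z_1,\dots,Z_d)=T_0$. Then $S=T/(y_1,\dots,y_c)$ is a complete intersection of dimension $d$ mapping onto $R$. The $Z_i$ form a system of parameters of $S$ that lifts the $x_i$.

As $R$ is unmixed, each $\mathfrak q\in\operatorname{Ass}_SR$ is a minimal prime of $S$, so $S_{\mathfrak q}$ is Artinian Gorenstein. Write $(-)^*=\operatorname{Hom}_S(-,S)$. The natural map $R\to R^{**}$ is bijective at each such $\mathfrak q$, and is therefore injective. Dualizing a surjection $S^b\to R^*$ embeds $R^{**}$ in $S^b$. Now apply Theorem 2 to $R\subseteq S^b$. $\blacksquare$

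## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge University Press, 1998.

[CGT] N. T. Cuong, S. Goto and H. L. Truong, *Hilbert coefficients and sequentially Cohen–Macaulay modules*, arXiv:1206.5879.

[DV] K. Dalili and W. V. Vasconcelos, *The tracking number of an algebra*, Amer. J. Math. 127 (2005), 697–708.

[G1] L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong and W. V. Vasconcelos, *Cohen–Macaulayness versus the vanishing of the first Hilbert coefficient of parameter ideals*, J. London Math. Soc. (2) 81 (2010), 679–695.

[G2] L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong and W. V. Vasconcelos, *The Chern numbers and Euler characteristics of modules*, arXiv:1109.5628.

[GHV] L. Ghezzi, J. Hong and W. V. Vasconcelos, *The signature of the Chern coefficients of local rings*, Math. Res. Lett. 16 (2009), 279–289.

[GMV] S. Goto, M. Mandal and J. Verma, *Negativity of the Chern number of parameter ideals*, arXiv:1205.6770.

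[HH] F. Hayasaka and E. Hyry, *On the Buchsbaum–Rim function of a parameter module*, J. Algebra 327 (2011), 307–315.

[HU] C. Huneke and B. Ulrich, *General hyperplane sections of algebraic varieties*, J. Algebraic Geom. 2 (1993), 487–505.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[MQ] L. Ma and P. H. Quy, *Vanishing and non-negativity of the first normal Hilbert coefficient*, arXiv:2301.13084.

[MSV] M. Mandal, B. Singh and J. K. Verma, *On some conjectures about the Chern numbers of filtrations*, arXiv:1001.2822.

[S] K. Saloni, *On Hilbert coefficients of parameter ideals and Cohen–Macaulayness*, J. Commut. Algebra 10 (2018), 393–410.

[V] W. V. Vasconcelos, *The Chern coefficients of local rings*, Michigan Math. J. 57 (2008); arXiv:0802.0205.
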